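# The exact cost of incentives when performance is kept secret

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal or mediator who keeps performance signals to herself can support more outcomes than one who discloses them, but her problem has no recursive structure. We solve it to leading order as the discount factor $\delta$ tends to one. Consider a finite game with any number of players, in which the folk theorem conditions hold and a common punishment exists. The smallest equilibrium loss relative to an efficient action profile is
$$(K+o(1))\sqrt{\frac{1-\delta}{2\log(1/(1-\delta))}},$$
where $K$ is the value of a linear program built from the stage game. The proof represents continuation utilities by penalties, derives a contract with randomized liquidation, and verifies it against all deviations. It gives the leading-order solution of Fuchs's problem of contracting with private evaluations. Finally, we show by an example that private strategies can reach this rate even when signals are public, while public equilibria cannot.

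## 1 Introduction

Since the work of Abreu, Milgrom and Pearce [1], it has been understood that withholding information makes incentives cheaper. An agent who does not know his record cannot tell that he is safe, so one threat can discipline him at many dates. The question is how much can be saved in this way.

The problem can be posed as follows. A mediator recommends action profiles $a_t$ and alone observes signals of what is played. Given the welfare loss $\ell(a)$ of each profile, she solves
$$L(\delta):=\inf\ \mathbb E\Big[(1-\delta)\sum_{t\ge0}\delta^t\ell(a_t)\Big],$$
subject to the constraint that every player is willing to obey. This is the *blind game* of Sugaya and Wolitzky [14, 15]. Its value bounds the loss of every equilibrium, whatever part of the signals the players see.

A leading case is employment with subjective evaluations, studied by Levin [8] and Fuchs [4]. Fuchs shows that an optimal contract pays a constant wage, gives no feedback and relies on dismissal. He also shows that review contracts, in the tradition of Radner [11], approach efficiency. The best dismissal rule and its cost were left undetermined.

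For games, Hörner and Takahashi [6] show that perfect public equilibria approach a vertex of the feasible set at the rate $\sqrt{1-\delta}$. They leave open whether private strategies do better. The closest work to ours is that of Sugaya and Wolitzky [15], who prove that the exponent $1/2$ cannot be improved even in the blind game. Their argument combines one-period incentive constraints with a tail bound on accumulated scores, an idea which we reuse, and it leaves room for a logarithmic gain. To the best of our knowledge, the observation that such a gain can occur in a Gaussian example is also theirs.

We prove that the logarithmic gain occurs in general finite games, and we find the exact constant (Theorem 3.4). The constant cannot in general be read from one-period constraints (Remark 3.8). In Fuchs's model it is explicit (Corollary 3.7). We also exhibit a game with public monitoring and no mediator in which private strategies break the barrier $\sqrt{1-\delta}$ (Theorem 4.1). These results are asymptotic: we do not identify the optimal contract at a fixed $\delta$.

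Parts of our analysis resemble the method that Pagès and Possamaï [10], following Sannikov [13], apply to bank monitoring. They write continuation utility as a martingale driven by penalties and read incentive compatibility from these penalties. They then derive and verify a contract with stochastic liquidation. Their agent sees the signals, so his constraint holds at every history. Ours holds only on average, and the mediator gains by concentrating penalties on histories where punishment is already likely. The use of rare and severe punishments goes back to Mirrlees [9].

Section 2 presents the model and the assumptions. Section 3 derives the contract, proves its asymptotic optimality and treats two examples. Section 4 deals with public signals. The longer proofs are in the Appendix.

## 2 The model

### 2.1 Notation and preliminaries

Players $i=1,\dots,n$ have finite action sets $A_i$. The mediator may have a finite action set $A_0$ of her own. Let $A:=A_0\times\dots\times A_n$. A profile $a$ gives player $i$ the payoff $u_i(a)$ and generates a signal $y$ with probability $p(y|a)>0$. The signal set $Y$ is finite, with $|Y|\ge2$.

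We fix a target $a^*\in A$ and normalize $u(a^*)=0$. The loss function satisfies $\ell(a^*)=0$ and $\ell(a)>0$ for $a\ne a^*$. The main example is $\ell=-\mu\cdot u$, where $a^*$ is the only maximizer of the welfare function $\mu\cdot u$.

Write $\mathbb E_*$ for expectation when $a^*$ is played. Let $H$ be the space of functions $\varphi:Y\to\mathbb R$ with $\mathbb E_*[\varphi]=0$, with inner product $\langle\varphi,\varphi'\rangle:=\mathbb E_*[\varphi\varphi']$. Define $\chi(y)\in H$ by $\langle\varphi,\chi(y)\rangle=\varphi(y)$ for all $\varphi\in H$.

An action $d\in A_i$ has *gain* and *score*
$$g_{id}:=u_i(d,a^*_{-i}),\qquad s_{id}:=\frac{p(\cdot|d,a^*_{-i})}{p(\cdot|a^*)}-1\in H.$$
The score is the mean of $\chi(y)$ under $(d,a^*_{-i})$. For a nonnegative vector $x=(x_d)_{d\ne a_i^*}$, set
$$|x|:=\sum_dx_d,\qquad g_i(x):=\sum_dx_dg_{id},\qquad s_i(x):=\sum_dx_ds_{id}.$$

Throughout,
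$$\varepsilon:=1-\delta,\quad \omega_t:=\varepsilon\delta^t,\quad R:=\sqrt{\log(1/\varepsilon)},\quad r:=\frac{\sqrt{\varepsilon/2}}{R},\quad \gamma:=R\sqrt{2\varepsilon}.$$
Thus $r\gamma=\varepsilon$, $\gamma=2rR^2$ and $e^{-R^2}=\varepsilon$. Limits are taken as $\delta\to1$. The positive constants $c,C$ do not depend on $\delta$ and may change from line to line. We write $X\asymp X'$ when $cX'\le X\le CX'$.

### 2.2 Description of the contracts

The mediator commits to a *contract*. Each date $t=0,1,\dots$ has three stages.

- The mediator draws $a_t\in A$ as a function of her past draws and the past signals, and tells each player his own component.
- The players choose their actions, and the mediator plays $a_{0,t}$.
- The signal $y_t$ is realized, and only the mediator sees it.

Players observe nothing besides their own recommendations and actions. They weight date $t$ by $\omega_t$. A contract is an *equilibrium* if obedience is a Nash equilibrium. Its *loss* is $\mathbb E[\sum_t\omega_t\ell(a_t)]$, and $L(\delta)$ is the infimum of the loss over equilibria.

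By the revelation principle [3], equilibria include the outcomes of all Nash equilibria of the games in which players see parts of $y_t$ or communicate. We may also let the mediator make announcements, since these only enlarge the set of deviations.

### 2.3 Economic assumptions

Our lower bound needs no further assumption. For the construction, we fix a set $B\subset A\setminus\{a^*\}$ of profiles used to reward or punish.

**Assumption 2.1.** There is $\kappa_0\in(0,1]$ such that, for each $b\in B$, there are equilibria $\mathcal E_b(\delta)$ whose payoffs tend to $\kappa_0u(b)$ and whose losses tend to $\kappa_0\ell(b)$.

This is a local folk theorem, with no requirement on its speed.

**Assumption 2.2.** There is a probability $\alpha$ on $B$ with $u_i(\alpha)<0$ for all $i$.

Thus all players can be punished together.

**Assumption 2.3.** There are $\theta_b\in H$, $b\in B$, such that
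$$g_{id}+\sum_{b\in B}u_i(b)\langle\theta_b,s_{id}\rangle<0\qquad\text{for all $i$ and all }d\ne a_i^*.$$

This says that $a^*$ is strictly enforceable by transfers.

These assumptions hold with $B=A\setminus\{a^*\}$ in the standard setting. Suppose that the mediator has no action, $\ell=-\mu\cdot u$, and the feasible set has nonempty interior. Suppose that $u(a^*)$ is strictly individually rational and strictly Pareto dominates some feasible payoff. Finally, suppose that every pure profile has individual full rank, and that each pair of players has pairwise full rank at some mixed profile.

By [5, Theorem 6.2], every interior point of the feasible and individually rational set is then an equilibrium payoff for large $\delta$. This gives Assumption 2.1, and Assumption 2.2 is immediate. Assumption 2.3 holds because the $u(b)$ span $\mathbb R^n$ and, for each $i$, the scores $(s_{id})_{d\neq a_i^*}$ are linearly independent.

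## 3 Optimal contracting

### 3.1 Incentive compatibility

Let $\mathcal F_t$ be the mediator's information after drawing $a_t$ and before seeing $y_t$. Define the lifetime utility from the recommended profiles, and its *penalties*, by
$$U_i:=\sum_t\omega_tu_i(a_t),\qquad h^i_t(y):=\mathbb E[U_i|\mathcal F_t,y_t=y]-\mathbb E[U_i|\mathcal F_t].$$

**Proposition 3.1.** *Let player $i$ use any strategy, with actions $d_t$ and expectation operator $\widehat{\mathbb E}$. His gain over obedience is*
$$\widehat{\mathbb E}\sum_t\omega_t\big(u_i(d_t,a_{-i,t})-u_i(a_t)\big)+\sum_t\widehat{\mathbb E}\sum_yp(y|d_t,a_{-i,t})\,h^i_t(y),\tag{3.1}$$
*and the second term equals $\widehat{\mathbb E}[U_i]-\mathbb E[U_i]$. The contract is an equilibrium if and only if (3.1) is nonpositive for all players and strategies.*

**Proof.** By full support, $\mathbb E[U_i|\mathcal F_t]$ is a well-defined function of the mediator's history after any deviation. It converges uniformly to $U_i$. Its increment from $t$ to $t+1$ is $h_t^i(y_t)$ plus a term due to the mediator's next draw, and the latter is centered under every strategy. Summing expected increments shows that the second term of (3.1) is $\widehat{\mathbb E}[U_i]-\mathbb E[U_i]$. The deviator's payoff is $\widehat{\mathbb E}[U_i]$ plus the first term. $\square$

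If the player knew $\mathcal F_t$, each summand would have to be nonpositive at each history, as in [10]. Here only averages of the penalties matter.

### 3.2 Reduction to a static problem

#### 3.2.1 Formal derivation of a candidate contract

This paragraph is heuristic and is not used in the proofs.

**Step (i).** Let $M_t$ be the conditional probability that a given punishment will be carried out. It satisfies a promise-keeping equation $M_{t+1}=M_t+h_t(y_t)$, with $h_t\in H$. Incentives prescribe the averages $\mathbb E[h_t]$, which must be proportional to $\omega_t$. The mediator wants $M_0$ to be small.

The constraint $M\le1$ implies $\mathbb E[M_\infty\log(M_\infty/M_0)]\le M_0\log(1/M_0)$. To second order, the left side is $\mathbb E\sum_t\|h_t\|^2/(2M_t)$. Minimizing it, with multipliers $\lambda_t$ on the averages, gives the Bellman equation
$$V_t(M)=\min_{h\in H}\Big\{\frac{\|h\|^2}{2M}-\langle\lambda_t,h\rangle+\mathbb E_*\big[V_{t+1}(M+h(y))\big]\Big\}.$$
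Its solution is linear in $M$, with minimizer $h=M\lambda_t$. So penalties should be proportional to the current promise: $h_t=M_t\gamma\delta^t\varphi$ for some $\varphi\in H$.

**Step (ii).** Since $r\gamma=\varepsilon$, the initial promise is of order $r$. Hence $\log(1/M_0)\approx R^2/2$, and the entropy inequality becomes $\|\varphi\|\le1$.

**Step (iii).** Suppose that player $i$ deviates, and let $x_d:=\gamma\sum_{t:d_t=d}\delta^t$. He gains $rg_i(x)$ directly. He also multiplies the expected value of $M_\infty$ by about $e^{\langle\varphi,s_i(x)\rangle}$.

#### 3.2.2 The limit program

For a finite nonnegative measure $\pi$ on $B\times\{\varphi\in H:\|\varphi\|\le1\}$, set
$$\Gamma_i(\pi,x):=g_i(x)+\int u_i(b)\big(e^{\langle\varphi,s_i(x)\rangle}-1\big)\,\pi(db,d\varphi).$$
Define
$$K(B):=\inf\Big\{\int\ell(b)\,\pi(db,d\varphi):\ \Gamma_i(\pi,x)\le0\text{ for all $i$ and all }x\ge0\Big\},\tag{3.2}$$
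and $K:=K(A\setminus\{a^*\})$. This is a linear program in $\pi$ which depends only on the stage game. Differentiating its constraints at $x=0$ gives
$$g_{id}+\int u_i(b)\langle\varphi,s_{id}\rangle\,d\pi\le0.\tag{3.3}$$
Hence $K>0$ unless $a^*$ is a static equilibrium.

We need nearly optimal measures with some slack. Given $\beta_1\in(0,1)$, let $\varsigma$ be the uniform probability on the sphere of radius $\beta_1$ in $H$, and set
$$\Psi(f):=\int\big(e^{\langle\varphi,f\rangle}-1\big)\,\varsigma(d\varphi)\ge0,\qquad f\in H.$$

**Lemma 3.2.** *Under Assumptions 2.2 and 2.3, $K(B)$ is finite. For every $K'>K(B)$ there are $0<\beta<\beta_1<1$, $w>0$, $c>0$ and a finite measure $\pi$ on $B\times\{\|\varphi\|\le\beta\}$ such that $\int\ell\,d\pi+w\ell(\alpha)<K'$ and*
$$\Gamma_i(\pi,x)+wu_i(\alpha)\Psi(s_i(x))\le-c\big(|x|+\Psi(s_i(x))\big)\quad\text{for all $i$ and }x\ge0.\tag{3.4}$$

The proof is in the Appendix.

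We add an index $b=0$ for the common punishment. Set $u(0):=u(\alpha)$, $\ell(0):=\ell(\alpha)$ and $\pi(0,d\varphi):=w\varsigma(d\varphi)$. Let $\mathcal E_0$ be the equilibrium which draws $b$ from $\alpha$, announces it and plays $\mathcal E_b$. Fix $\kappa\in(0,1)$ with $\kappa\max_a|u_i(a)|\le|u_i(\alpha)|/2$ for all $i$. Let $T$ be the least integer with $\delta^T\le1/R$.

**Contract 3.3.** Play proceeds in rounds of $T$ dates, during which $a^*$ is recommended. With time counted from the start of the round, the mediator records
$$Z_t:=\sum_{j<t}\delta^j\chi(y_j),\qquad M^b_t:=\frac{r}{\kappa\kappa_0\delta^T}\int\prod_{j<t}\frac{e^{\gamma\delta^j\varphi(y_j)}}{\mathbb E_*[e^{\gamma\delta^j\varphi}]}\ \pi(b,d\varphi),\quad b\in B\cup\{0\}.$$
Let $M:=\sum_bM_T^b$.

1. At the first $t\le T$ with $\|Z_t\|\ge\varepsilon^{-3/4}$, an *alarm* occurs and play switches to $\mathcal E_0$.
2. If there is no alarm, play switches at date $T$ to $\mathcal E_b$ with probability $\kappa M_T^b/\max(1,M)$. With the remaining probability a new round starts.

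Switches are announced and permanent.

Under obedience the $M^b$ are martingales, with penalties proportional to their level. The second clause plays the role of the stochastic liquidation in [10].

### 3.3 The verification theorem

**Theorem 3.4.** *Let Assumptions 2.1–2.3 hold with $B=A\setminus\{a^*\}$. Then $K$ is finite and*
$$L(\delta)=(K+o(1))\sqrt{\frac{1-\delta}{2\log(1/(1-\delta))}}.$$
*Moreover, $K>0$ unless $a^*$ is a static equilibrium.*

The theorem follows from two propositions. The first evaluates Contract 3.3. The second bounds the loss of every equilibrium.

**Proposition 3.5.** *Under Assumptions 2.1–2.3, for $\delta$ close to one, Contract 3.3 is an equilibrium with loss at most $K'r$. Hence $\limsup L(\delta)/r\le K(B)$.*

**Proof.** Under any deterministic sequence of profiles the signals are independent. Since $\sum_j\delta^{2j}\le1/\varepsilon$, Hoeffding's inequality gives
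$$\mathbb P\Big(\max_{t\le T}\|Z_t-\mathbb EZ_t\|\ge\varepsilon^{-3/4}\Big)\le CTe^{-c/\sqrt\varepsilon}=O(\varepsilon^2).\tag{3.5}$$
The loss $L$ under obedience therefore satisfies
$$L\le O(\varepsilon^2)+\delta^T\sum_b\kappa M_0^b\big(\kappa_0\ell(b)+o(1)\big)+\delta^TL.$$
The middle term is $r(\int\ell\,d\pi+o(1))$, where the integral includes $b=0$. As $\delta^T\to0$, we get $L\le K'r$ for large $\delta$. Incentive compatibility is proved in the Appendix. $\square$

**Proposition 3.6.** *In every game of Section 2.1, $\liminf L(\delta)/r\ge K$.*

**Proof.** Take a sequence $\delta\to1$ and equilibria whose losses, divided by $r$, tend to some $K'<\infty$. We construct a measure which is feasible in (3.2) and has cost $K'$. Set
$$N_b:=\sum_t\omega_t1_{\{a_t=b\}},\qquad N:=\sum_{b\ne a^*}N_b,\qquad \xi:=2r\sum_t\delta^t1_{\{a_t=a^*\}}\chi(y_t).$$
Then $N\le1$, $\mathbb E[N]=O(r)$ and $|U_i|\le CN$. The measures
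$$\pi_\delta(b,\cdot):=r^{-1}\,\mathbb E\big[N_b1_{\{\xi\in\cdot\}}\big],\qquad b\ne a^*,$$
have bounded mass, and $\int\ell\,d\pi_\delta\to K'$.

*(i) Compactness.* Let $\|\varphi\|=1$. Given $\mathcal F_t$, the variable $\exp(\gamma\delta^t1_{\{a_t=a^*\}}\varphi(y_t))$ has mean at most $\exp(\gamma^2\delta^{2t}(1+C\gamma)/2)$. Successive conditioning gives
$$\mathbb E\big[e^{R^2\langle\varphi,\xi\rangle}\big]\le C\varepsilon^{-1/2}.$$
Fix $\rho>1$ and $\lambda\in(1/\rho,1)$. Using a finite net of the unit sphere, we obtain $\mathbb E[e^{\lambda R^2\|\xi\|}]\le C\varepsilon^{-1/2}$. Thus, for every fixed $C_1\geq0$,
$$\mathbb E\big[e^{C_1\|\xi\|}1_{\{\|\xi\|>\rho\}}\big]=O(\varepsilon^{\lambda\rho-1/2})=o(r).$$
Along a subsequence, $\pi_\delta$ therefore converges weakly to a measure $\pi$ carried by $\{\|\varphi\|\le1\}$. Integrals of continuous functions of at most exponential growth converge as well. In particular $\int\ell\,d\pi=K'$.

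*(ii) Feasibility.* Fix $i$ and $x\ge0$. Whenever $a_i^*$ is recommended at date $t$, let player $i$ choose each $d\ne a_i^*$ with probability $2r\delta^tx_d$. Otherwise he obeys. The law of the mediator's history then has density
$$\Lambda=\prod_t(1+2r\delta^t\sigma_t),\qquad \sigma_t:=1_{\{a_{i,t}=a_i^*\}}\sum_dx_d\Big(\frac{p(y_t|d,a_{-i,t})}{p(y_t|a_t)}-1\Big).$$
Write $\Lambda=\Lambda'\Lambda''$, where $\Lambda'$ collects the dates with $a_t=a^*$. Since $r^2/\varepsilon=1/(2R^2)$, we have uniformly
$$\Lambda'=e^{\langle\xi,s_i(x)\rangle}\big(1+O(R^{-2})\big).$$
By (i) and $N\le 1$, it follows that $\mathbb E[(N\Lambda')^2]=O(r)$.

The partial products $\Lambda''_t$ over dates before $t$ form a martingale, bounded for each fixed $\delta$. Orthogonality of its increments gives
$$\mathbb E[(\Lambda''-1)^2]\le\frac C{R^2}\sum_t\omega_t\,\mathbb E\big[(\Lambda_t'')^21_{\{a_t\ne a^*\}}\big]\le\frac C{R^2}\Big(\mathbb E[N]+\mathbb E[(\Lambda''-1)^2]\Big).$$
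Hence $\mathbb E[(\Lambda''-1)^2]=O(r/R^2)$. By the Cauchy–Schwarz inequality, $\mathbb E[N\Lambda'|\Lambda''-1|]=O(r/R)$. Therefore $\mathbb E[N\Lambda]=O(r)$, and
$$r^{-1}\,\mathbb E[U_i(\Lambda-1)]\longrightarrow\int u_i(b)\big(e^{\langle\varphi,s_i(x)\rangle}-1\big)\,d\pi.$$
The left side is the second term of (3.1), divided by $r$. The first term of (3.1) equals
$$2r\sum_t\omega_t\delta^tg_i(x)+O\big(r\,\mathbb E[N\Lambda]\big)=r\big(g_i(x)+o(1)\big).$$
Proposition 3.1 now gives $\Gamma_i(\pi,x)\le0$. Thus $K'\ge K$. $\square$

### 3.4 Two explicit cases

**Corollary 3.7.** *Suppose that each player has two actions, and that all deviations from $a^*$ have the same gain $g>0$ and the same score $s\ne0$. Suppose also that $|\sum_iu_i|\le\ell$, and that some static equilibrium $b$ has $u_i(b)=-\ell(b)/n$ for all $i$. Then $L(\delta)/r\to ng/\|s\|$. This limit is achieved by contracts which recommend $a^*$ until they switch permanently to $b$.*

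**Proof.** Summing (3.3) over $i$ gives $ng\le\|s\|\int\ell\,d\pi$, so $K\ge ng/\|s\|$.

The three assumptions hold for $B=\{b\}$, with $\mathcal E_b$ the repetition of $b$ and $\theta_b$ a large multiple of $s$. Let $\pi$ put mass $ng/(\ell(b)\|s\|)$ at $(b,s/\|s\|)$. Then
$$\Gamma_i(\pi,x)=gx-\frac g{\|s\|}\big(e^{x\|s\|}-1\big)\le0.$$
So $K(\{b\})\le ng/\|s\|$, and Propositions 3.5 and 3.6 conclude. $\square$

*Private evaluations.* In Fuchs's model, effort costs $g$ and raises the probability of high output from $q$ to $p$, where $0<q<p<1$. Only the principal sees output. By [4], one may restrict attention to contracts in which the agent works, receives no feedback, and is paid a constant wage that leaves the principal indifferent to dismissal. The agent then collects the surplus $S>0$ at each date until his dismissal at date $\tau$.

Apply the corollary with $n=1$ and $A_0=\{\text{employ},\text{dismiss}\}$. The agent's normalized payoff is $0$ for work, $g$ for shirking and $-S$ after dismissal. We take $\ell=|u_1|$; its value at shirking is irrelevant for these contracts. Since $\|s\|^2=(p-q)^2/(p(1-p))$, the least loss of surplus is
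$$\inf\ S\,\mathbb E[\delta^\tau]\ \sim\ \frac{g\sqrt{p(1-p)}}{p-q}\sqrt{\frac{1-\delta}{2\log(1/(1-\delta))}}.$$
Contract 3.3 gives a dismissal rule that comes within any prescribed factor greater than one of this loss. It depends on output only through the running discounted number of failures.

*Partnerships.* The corollary also covers symmetric work-or-shirk partnerships with $\ell=-\sum_iu_i$. Here the signal depends on the number of shirkers, and $b$ is universal shirking. No pairwise identification is needed, although public equilibria of such games can stay bounded away from efficiency [12].

**Remark 3.8.** The constraints in (3.2) cannot be replaced by their first-order versions (3.3). Take one player with one deviation, with $g>0$ and $s\neq0$. The first-order program has value $(g/\|s\|)\min_b\ell(b)/|u_1(b)|$. Suppose that every minimizer $b$ is a reward, that is, $u_1(b)>0$. A measure which satisfies (3.3) and has this cost is carried by rewards, so $\Gamma_1(\pi,x)\ge gx-C>0$ for large $x$. A finite infimum in (3.2) is attained, by weak compactness. Hence $K$ is strictly larger than the first-order value.

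## 4 What happens when signals are public?

Kandori and Obara [7] showed that private strategies can improve on public ones. We show that they can reach the rate $r$, with public signals and no mediator. Our example has an indifferent player, and we make no claim about generic payoffs.

An agent works or shirks. A supervisor, whose payoff is constant, privately chooses to employ him, to employ and help him, or to dismiss him. The agent's payoff is $0$ if he works, $g>0$ if he shirks, and $-S<0$ if he is dismissed. A passive owner receives $-\ell$, where $\ell$ is positive except at $a^*=(\text{work},\text{employ})$.

The public signal $y\in\{0,1\}$ equals $1$ with probability $p$ under work and $q\in(0,p)$ under shirking. Help raises this probability by $\Delta\in(0,1-p)$. Under dismissal the signal has any law with full support.

**Theorem 4.1.** *In this game, for $\delta$ close to one, every perfect public equilibrium has loss at least $c\sqrt\varepsilon$. The infimum of the loss over Nash equilibria lies between $cr$ and $Cr$.*

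**Proof.** In this proof $T:=\lfloor\tau_0/\varepsilon\rfloor$, where $\tau_0:=\min\{1/4,S/(8g)\}$. The lower bound $cr$ follows from Proposition 3.6, since $K>0$.

*(i) Public equilibria.* Let $L$ be the loss and $\alpha_t$ the supervisor's mixed action, which is determined by the public history. The variables
$$\sigma_t:=1_{\{a_{1,t}=\text{work}\}}\Big(\frac{p(y_t|\text{shirk},\alpha_t)}{p(y_t|\text{work},\alpha_t)}-1\Big)$$
are bounded martingale differences, observed by the agent. Let $T_1$ be the minimum of $T$ and the first $t$ with $|\sum_{j<t}\sigma_j|\ge C_1\sqrt T$. For large $C_1$, Kolmogorov's inequality gives $\mathbb P(T_1=T)\ge1/2$.

Replacing work by shirking at the single date $t$, on the event $\{t<T_1\}$, is unprofitable. Later play depends on that date only through $y_t$, so
$$g\omega_t\,\mathbb P(t<T_1,a_t=a^*)\le-\mathbb E\big[1_{\{t<T_1\}}\sigma_tU_1\big]+C\omega_t\,\mathbb P(a_t\ne a^*).$$
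The last term accounts for the date-$t$ payoff contained in $U_1$. Summing over $t<T$ and using $\mathbb E|U_1|\le CL$ gives $c-CL\le CL\sqrt T$. Hence $L\ge c\sqrt\varepsilon$.

*(ii) The supervisor's private strategy.* Play proceeds in rounds of length $T$. Let $\nu:=\kappa_1R\sqrt\varepsilon$ for a small constant $\kappa_1>0$. The supervisor secretly makes each round *special* with probability $\varepsilon^{1/4}$. In a special round she helps with probability $\nu/\Delta$, independently at each date. In an ordinary round she never helps. Set
$$X:=\sum_{t<T}(y_t-p),\qquad D:=\{X<-R\sqrt T\},\qquad Q:=\prod_{t<T}\Big(\frac p{p+\nu}\Big)^{y_t}\Big(\frac{1-p}{1-p-\nu}\Big)^{1-y_t}.$$
Since $q<p$, there is $c_1>0$ such that, for small $\nu$,
$$\min\Big\{\frac{1+\nu/q}{1+\nu/p},\ \frac{1-\nu/(1-q)}{1-\nu/(1-p)}\Big\}\ge1+c_1\nu.\tag{4.1}$$
Let $\eta:=4g\varepsilon/(Sc_1\nu)$, so that $\eta=O(r)$.

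At the end of the round she dismisses the agent forever if $D$ occurs. Off $D$, she does so only in a special round, with probability $\eta\varepsilon^{-1/4}Q$. This is less than one for large $\delta$. Indeed, off $D$ and for small $\kappa_1$,
$$\log Q=-\frac{\nu X}{p(1-p)}+O(\nu^2T)\le R^2/8.$$

*(iii) The agent's reply.* The agent's actions are irrelevant after dismissal, so he has a best reply which repeats one pure strategy in every round. The supervisor is indifferent, so this is a Nash equilibrium.

Let $k$ be the number of dates at which he shirks in a round. Let $\mathbb P_0$ and $\mathbb P_1$ be the laws of the signals in ordinary and special rounds, and $\mathbb P$ their mixture. Let $f$ be the probability of dismissal at the end of the round, and $f^0$ the same probability if he always works. Hoeffding's inequality gives $f^0\le\eta+\varepsilon^2$.

In the product $Q\,d\mathbb P_1/d\mathbb P_0$, a date of work contributes the factor $1$. A date of shirking contributes one of the two ratios in (4.1). Therefore
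$$f\ge\mathbb P(D)+\eta\,\mathbb E_0[(1+c_1\nu k)1_{D^c}],$$
and for large $\delta$,
$$f-f^0\ge\tfrac12\mathbb P(D)+\frac{4g\varepsilon}S\,\mathbb E_0[k1_{D^c}]-\varepsilon^2.\tag{4.2}$$

The agent's value $V$ is at least $-C\eta$, so $\delta^T(S+V)\ge S/2$. Comparing his best reply with working for one round gives
$$f-f^0\le\frac{2g\varepsilon}S\,\mathbb E[k]\le\tfrac14\mathbb P(D)+\frac{2g\varepsilon}S\Big(\mathbb E_0[k1_{D^c}]+\varepsilon^{1/4}\mathbb E_1[k1_{D^c}]\Big).\tag{4.3}$$
Under $\mathbb P_1$, the variable $X-\nu T+(p-q)k$ is a sum of $T$ martingale differences bounded by one. Hence
$$(p-q)\,\mathbb E_1[k1_{D^c}]\le\sqrt T+\nu T+R\sqrt T=O(R/\sqrt\varepsilon).$$
Subtracting (4.3) from (4.2) now shows that $\mathbb P(D)$ and $\varepsilon\mathbb E_0[k1_{D^c}]$ are $O(R\varepsilon^{3/4})$. Thus $\varepsilon\mathbb E[k]=o(r)$, and $f=O(r)$ by (4.3).

The loss generated in a round is at most $C(\varepsilon\mathbb E[k]+\varepsilon^{1/4}\nu+f)=O(r)$. Since $1-\delta^T\ge c$, the total loss is $O(r)$. $\square$

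In this equilibrium a normal record does not reassure the agent, because it is a poor record if he has secretly been helped.

## Appendix

### Proof of Lemma 3.2

Let $0<\beta<\beta_1<1$. For $\|\varphi\|\le\beta$ and $f\in H$,
$$0\le e^{\langle\varphi,f\rangle}-1-\langle\varphi,f\rangle\le e^{\beta\|f\|}-1-\beta\|f\|\le C\Psi(f).\tag{A.1}$$
The last inequality holds because $\Psi$ is positive away from $0$, is of order $\|f\|^2$ near $0$, and grows faster than $e^{\beta\|f\|}$.

Let $\pi^\circ$ put mass $\|\theta_b\|/\beta$ at $(b,\beta\theta_b/\|\theta_b\|)$ whenever $\theta_b\ne0$. By Assumption 2.3 and (A.1),
$$\Gamma_i(\pi^\circ,x)\le-c|x|+C\Psi(s_i(x)).$$
By Assumption 2.2, the pair $(\pi^\circ,w^\circ)$ satisfies (3.4) for large $w^\circ$. In particular $\pi^\circ+w^\circ\alpha\otimes\varsigma$ is feasible in (3.2), so $K(B)<\infty$.

Now take a feasible $\pi'$ and $\beta<1$ with $\beta^{-1}\int\ell\,d\pi'<K'$. Choose $\beta_1\in(\beta,1)$ and the corresponding $(\pi^\circ,w^\circ)$. Let $\pi''$ be $\beta^{-1}$ times the image of $\pi'$ under $\varphi\mapsto\beta\varphi$. Then
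$$\Gamma_i(\pi'',x)=\beta^{-1}\Gamma_i(\pi',\beta x)\le0.$$
Since $\Gamma_i$ is affine in the measure, $\pi:=(1-\lambda)\pi''+\lambda\pi^\circ$ and $w:=\lambda w^\circ$ have the required properties for small $\lambda>0$. $\square$

### Proof of incentive compatibility in Proposition 3.5

**Reduction to one round.** Fix a player $i$, and let $v$ be his payoff under obedience. Since $|u_i|\le C\ell$, we have $v=O(r)$. After a switch he cannot gain, because $\mathcal E_b$ is an equilibrium.

It suffices to rule out deviations confined to the first round. Indeed, his largest possible gain is then at most $\delta^T$ times itself, and so is zero. During a round he learns only that no alarm has occurred. We may therefore consider a deterministic sequence $(d_t)_{t<T}$ with $k\ge1$ entries different from $a_i^*$.

From now on, $\mathbb P$ and $\mathbb E$ refer to this sequence, with signals drawn up to $T$ even after an alarm. The direct gain before date $t$ is $G_t:=\sum_{j<t}\omega_jg_{id_j}$. Since $\mathbb EZ_t=\sum_{j<t}\delta^js_{id_j}$, Assumption 2.3 gives
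$$G_t\le C\varepsilon\|\mathbb EZ_t\|-c\varepsilon\sum_{j<t}\delta^j1_{\{d_j\ne a_i^*\}}.\tag{A.2}$$

Let $v+W_b$ be his payoff in $\mathcal E_b$, so that $W_b\to\kappa_0u_i(b)$. Set
$$I:=\kappa\sum_bW_bM_T^b,\qquad F:=\frac I{\max(1,M)}.$$
Given the signals, his payoff is
$$G_t+\delta^t(v+W_0)\ \text{ after an alarm at }t,\qquad G_T+\delta^T(v+F)\ \text{ without an alarm.}\tag{A.3}$$
By (3.5), $v=\delta^T(v+\mathbb E_*F)+O(\varepsilon^2)$. In particular $\delta^T\mathbb E_*F=O(r)$.

**Preliminary estimates.** Fix $\beta_0$ and $\zeta$ with
$$\frac{\beta+\beta_1}2<\beta_0<\beta_1,\qquad 0<\zeta<\min\Big\{\frac14,\frac{1-\beta_0^2}2\Big\}.$$
Let $\xi:=2rZ_T$, so that $e^{\gamma\langle\varphi,Z_T\rangle}=\varepsilon^{-\langle\varphi,\xi\rangle}$.

We have $\sum_{t<T}\gamma^2\delta^{2t}=R^2+O(1)$ and $\gamma^3/\varepsilon\to0$. If $k<\varepsilon^{\zeta-1}$, then also $k\gamma^2\to0$. Expanding each one-period cumulant to second order gives
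$$\mathbb E\big[\varepsilon^{-\langle\varphi,\xi-\mathbb E\xi\rangle}\big]\asymp\varepsilon^{-\|\varphi\|^2/2}.\tag{A.4}$$
This holds uniformly over bounded $\varphi$ and over sequences with $0\le k<\varepsilon^{\zeta-1}$.

The case $k=0$, together with $r/\delta^T\asymp\sqrt\varepsilon$, shows that for every realization of the signals
$$M_T^b\asymp\sqrt\varepsilon\int\varepsilon^{\|\varphi\|^2/2-\langle\varphi,\xi\rangle}\,\pi(b,d\varphi).\tag{A.5}$$
Three bounds follow:

- $M\le C\varepsilon^{(1-\|\xi\|^2)/2}$.
- For $b\in B$ and $\|\xi\|\ge\beta$, we have $M_T^b\le C\varepsilon^{(1+\beta^2)/2-\beta\|\xi\|}$.
- For each fixed $\beta'\in(0,\beta_1)$, integration over a spherical cap gives
$$M_T^0\ge c\,\varepsilon^{(1+\beta_1^2)/2-\beta'\|\xi\|}.\tag{A.6}$$

For $\beta'$ close to $\beta_1$, we have $(\beta'-\beta)\beta_0>(\beta_1^2-\beta^2)/2$. So $M_T^b/M_T^0\to0$ for $b\in B$, uniformly on $\{\|\xi\|\ge\beta_0\}$. Since $W_0\le-c$,
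$$F\le C\varepsilon^{(1-\|\xi\|^2)/2}\ \text{ if }\|\xi\|\le\beta_0,\qquad F\le-c\min(1,M_T^0)\ \text{ if }\|\xi\|\ge\beta_0.\tag{A.7}$$

Suppose now that profitable deviations exist along a sequence $\delta\to1$. After passing to a subsequence, one of the following four cases holds throughout. We rule out each of them.

**Case 1: $\|\mathbb EZ_t\|\ge2\varepsilon^{-3/4}$ for some $t\le T$.** By (3.5), an alarm occurs no later than the first such date, with probability $1-O(\varepsilon^2)$. By (A.2), the direct gain up to the alarm is at most $C\varepsilon^{1/4}$. The deviator's payoff is thus at most $C\varepsilon^{1/4}-c/R$, which is less than $v$.

In the remaining cases $\|\mathbb EZ_t\|<2\varepsilon^{-3/4}$, and hence $G_t\le C\varepsilon^{1/4}$, for all $t\le T$.

**Case 2: $k\ge\varepsilon^{\zeta-1}$.** After an alarm the payoff is at most $-c/R$. Without one, (A.2) and (A.7) bound it by
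$$C\varepsilon^{1/4}-c\varepsilon^\zeta/R+C\varepsilon^{(1-\beta_0^2)/2}.$$
By the choice of $\zeta$, both bounds are less than $v$.

From now on $k<\varepsilon^{\zeta-1}$, so $|G_t|\le C\varepsilon^\zeta$. The choice of $\kappa$ gives $F-W_0\ge c$. Hence the first expression in (A.3) is always smaller than the second, and the gain from deviating is at most
$$G_T+\delta^T(\mathbb EF-\mathbb E_*F)+O(\varepsilon^2).\tag{A.8}$$
Set $x_d:=\gamma\sum_{t:d_t=d}\delta^t$ for $d\ne a_i^*$. Then
$$G_T=rg_i(x),\qquad \mathbb E\xi=s_i(x)/R^2,\qquad \gamma k/(2R)\le|x|\le\gamma k.$$
We may assume that $\|\mathbb E\xi\|\to\rho\in[0,\infty]$, and that $\mathbb E\xi$ converges if $\rho<\infty$.

**Case 3: $\rho>0$.** By (A.4), $R^{-2}\log\mathbb E[e^{R^2\langle\varphi,\xi-\mathbb E\xi\rangle}]\to\|\varphi\|^2/2$ for every $\varphi$. By the Gärtner–Ellis theorem [2, Theorem 2.3.6], $\xi-\mathbb E\xi$ therefore satisfies a large deviation principle with speed $R^2$ and rate function $\|\cdot\|^2/2$.

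If $\rho=\infty$, then (A.6) gives $M_T^0\ge1$ with probability tending to one. So $\mathbb EF\le-c$ by (A.7), and (A.8) is at most $C\varepsilon^{1/4}-c/R<0$.

If $\rho<\infty$, then for each $z\ge0$,
$$\mathbb P(\|\xi\|\ge z)=\varepsilon^{((z-\rho)^+)^2/2+o(1)}.$$
The function $\Phi(z):=\big(z^2-((z-\rho)^+)^2\big)/2$ vanishes at $0$ and is strictly increasing. Cutting $[0,\beta_0]$ into arbitrarily short intervals and using (A.7), we find
$$\mathbb E[F^+]\le\varepsilon^{1/2-\Phi(\beta_0)+o(1)}.$$
On $\{\|\xi\|\ge\beta_1\}$ we use (A.6), with $\beta'$ arbitrarily close to $\beta_1$, and (A.7). This gives
$$\mathbb E[F^-]\ge\varepsilon^{1/2-\Phi(\beta_1)+o(1)}.$$
Finally, (A.2) gives $G_T\le C\varepsilon/r=\varepsilon^{1/2+o(1)}$. Since $\delta^T=\varepsilon^{o(1)}$ and $\Phi(\beta_1)>\Phi(\beta_0)>0$, the quantity (A.8) is negative.

**Case 4: $\rho=0$.** Write $F=I+J$, where $J:=-I(1-1/M)^+$.

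We first treat $I$. At a date of obedience, the corresponding factor in the definition of $M^b$ has mean one. At a date of deviation its mean is $\exp(\gamma\delta^t\langle\varphi,s_{id_t}\rangle+O(\gamma^2\delta^{2t}))$. The whole product therefore has mean
$$e^{\langle\varphi,s_i(x)\rangle+O(\gamma|x|)}=e^{\langle\varphi,s_i(x)\rangle}+o(|x|),$$
uniformly over $\|\varphi\|\le1$. Here we used $\gamma|x|\to0$ and $\gamma e^{\|s_i(x)\|}=\varepsilon^{1/2+o(1)}\to0$.

By (A.1), replacing $W_b/\kappa_0$ with its limit $u_i(b)$ in $\int (W_b/\kappa_0)(e^{\langle\varphi,s_i(x)\rangle}-1)\,d\pi$ causes an error $o(|x|+\Psi(s_i(x)))$. Thus (3.4) gives
$$G_T+\delta^T(\mathbb EI-\mathbb E_*I)\le-cr|x|\le-c\varepsilon k/R.\tag{A.9}$$

It remains to bound the effect of $J$. Choose $m>1$ with $m\beta_1^2<1$, and let $\vartheta:=(m-1)(1-m\beta_1^2)/4>0$. By (A.5), Jensen's inequality and (A.4),
$$\mathbb E\big[M1_{\{M>1/2\}}\big]\le C\,\mathbb E[M^m]\le C\varepsilon^{m/2-m(m-1)\beta_1^2/2-m\|\mathbb E\xi\|}\le C\varepsilon^{1/2+\vartheta}.\tag{A.10}$$
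This holds for every sequence of actions with fewer than $\varepsilon^{\zeta-1}$ deviations and $m\|\mathbb E\xi\|\le\vartheta$, including obedience.

Suppose that $k\ge\varepsilon^{-1/2}$. Since $|J|\le CM1_{\{M>1\}}$, (A.10) gives $|\mathbb EJ-\mathbb E_*J|\le Ck\varepsilon^{1+\vartheta}$.

Suppose instead that $k<\varepsilon^{-1/2}$, and introduce the deviations one at a time. Every intermediate sequence has $\|\mathbb E\xi\|\le Crk\le C/R$, so (A.10) applies to it. Changing one signal multiplies each $M_T^b$ by $1+O(\gamma)$, and so changes $J$ by at most $C\gamma M1_{\{M>1/2\}}$. Coupling all the other signals shows that each step changes the mean of $J$ by at most $C\gamma\varepsilon^{1/2+\vartheta}$.

In both situations,
$$|\mathbb EJ-\mathbb E_*J|\le CkR\varepsilon^{1+\vartheta}=o(\varepsilon k/R).$$
Together with (A.9) and $k\ge1$, this makes (A.8) negative. No deviation is profitable for $\delta$ close to one. $\square$
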